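\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
\LARGE\textbf{A short proof of the scaling limits for subcritical planar aggregation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Norris, Silvestri and Turner proved that, for $\eta\le1$, the regularized aggregate Loewner evolution ALE$(\eta)$ converges to a growing disk in the small-particle limit, with Gaussian fluctuations. We give a short and elementary proof of their disk theorem, with the same hypotheses and error bounds, by a single argument for all $\eta\le1$. Once the Laurent series of the cluster map is truncated, the estimate for its derivative closes in the supremum norm, without loss of radius. Only a first-order expansion and a scalar martingale inequality are then needed. The fluctuation theorem follows from the same expansion.
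\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
We consider random clusters in the plane which grow from the unit disk, one small particle at a time. As in the work of Hastings and Levitov \cite{HL} and Carleson and Makarov \cite{CM}, a cluster is described by the conformal map onto its complement, and a particle is added by composing with one more map. A parameter $\eta$ governs how strongly the current shape influences the position of the next particle. Norris, Silvestri and Turner \cite{NST} showed that, when $\eta\le1$ and this feedback is mildly regularized, the cluster stays close to a disk, and they identified its fluctuations. Our purpose is to prove these results by simpler means.

\subsection{Description of the model}
Write $D_0=\{|z|>1\}$, and write $\fint$ for the average over $[0,2\pi)$. A \emph{basic map of capacity} $c\in(0,1]$ is a univalent function $F:D_0\to D_0$ such that $F(z)/z\to e^c$ as $z\to\infty$. By the Schwarz lemma, $|F(z)|\ge|z|$. Following \cite{NST}, the map has \emph{regularity} $\Lambda$ if
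\begin{equation}\label{REG}
\left|\log\frac{F(z)}z-c\,\frac{z+1}{z-1}\right|\le\frac{\Lambda c^{3/2}|z|}{|z-1|(|z|-1)},\qquad z\in D_0,
\end{equation}
for the continuous branch of the logarithm which tends to $c$ at $\infty$. Small slits and small disks attached at $1$ give examples with $\Lambda$ bounded as $c\to0$.

Put $F_\theta(z)=e^{i\theta}F(e^{-i\theta}z)$. The \emph{ALE$(\eta)$ process} with basic map $F$ and regularization parameter $\sigma>0$ is given by
\[
\Phi_0(z)=z,\qquad\Phi_n=\Phi_{n-1}\circ F_{\Theta_n},
\]
where, conditionally on the $\sigma$-algebra $\cF_{n-1}$ generated by $\Theta_1,\dots,\Theta_{n-1}$, the angle $\Theta_n$ has density
\[
h_n(\theta)=\frac{|\Phi_{n-1}'(e^{\sigma+i\theta})|^{-\eta}}{\fint|\Phi_{n-1}'(e^{\sigma+i\alpha})|^{-\eta}\,d\alpha}
\]
with respect to $d\theta/(2\pi)$. The cluster after $n$ steps is the complement of $\Phi_n(D_0)$.

\subsection{Review of related work}
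For $\eta=0$ the angles are independent and uniform, and the model is known as HL$(0)$. Its disk limit is due to Norris and Turner \cite{NT}, and its fluctuations were found by Silvestri \cite{Sil}. Johansson Viklund, Sola and Turner \cite{JST} obtained disk limits for Hastings--Levitov models with feedback under a much stronger regularization. The ALE family was introduced by Sola, Turner and Viklund \cite{STV}, who showed that slit particles aggregate into a single slit when $\eta>1$ and $\sigma$ is very small.

The closest work is \cite{NST}, where both theorems below were first proved. The proof there linearizes the dynamics around the disk and estimates the solution in mixed $L^p$-norms, by Burkholder's inequality and the Marcinkiewicz multiplier theorem. The noise is split into two martingales, the second of which needs a Taylor expansion of arbitrarily high order to reach $\sigma$ close to $\sqrt c$. The resulting bound on each circle involves a smaller circle, so it is iterated along a chain of radii. The moment bounds are then converted to uniform bounds, and the estimates are repeated for the undifferentiated map. The sequel \cite{NST2} extends this approach to particles of variable capacity, which we do not consider.

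We take from \cite{NST} the linearization, including the cancellation \eqref{MEAN}, the interpolation \eqref{INTERP} and the multiplier \eqref{PDEF}, and the idea of stopping when the derivative becomes too large. Freedman's inequality \cite{Fre} was used by Liddle and Turner \cite{LT} to obtain uniform disk limits for Hastings--Levitov models with independent angles, and we use it in the same spirit. No result from these papers on aggregation is assumed.

\subsection{Statement of results}
Throughout, $\eta\in(-\infty,1]$ and $\Lambda\in[0,\infty)$ are fixed, and $(\Phi_n)_{n\ge0}$ is an ALE$(\eta)$ process whose basic map has capacity $c$ and regularity $\Lambda$. To treat all values of $\eta$ together, set
\[
\gamma=\begin{cases}0,&\eta<1,\\1,&\eta=1,\end{cases}
\qquad
b=\frac1{2+3\gamma}=\begin{cases}1/2,&\eta<1,\\1/5,&\eta=1.\end{cases}
\]
The main result is the disk theorem.

\begin{theorem}[{\cite[Theorem 1.1]{NST}}]\label{DISK}
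Given $\ve\in(0,b)$, $m\in\N$ and $T\in[0,\infty)$, one can find $C=C(\eta,\ve,\Lambda,m,T)<\infty$ such that the following holds whenever $e^\sigma\ge1+c^{b-\ve}$. With probability exceeding $1-c^m$, for all $n\le T/c$ and all $|z|\ge1+c^{b-\ve}$,
\[
|\Phi_n(z)-e^{cn}z|\le C\left(c^{1/2-\ve}\left(\frac{|z|}{|z|-1}\right)^{\gamma/2}+\frac{c^{1-\ve}}{(e^\sigma-1)^{2+\gamma}}\right).
\]
\end{theorem}

As in \cite[Section 7]{NST}, let $\cH$ be the space of analytic functions on $D_0$ having a finite limit at $\infty$, with the topology of uniform convergence on $\{|z|\ge r\}$ for each $r>1$. Let $(W_k)_{k\ge1}$ be independent complex Brownian motions, with standard real and imaginary parts. Define
\begin{equation}\label{OU}
dA_k=-\lambda_kA_k\,dt+\sqrt2\,dW_k,\qquad A_k(0)=0,\qquad\lambda_k=1+(1-\eta)(k-1),
\end{equation}
and set $\cG(t,z)=\sum_{k\ge1}A_k(t)z^{1-k}$. Thus, with $\xi(t,z)=\sum_{k\ge1}W_k(t)z^{1-k}$,
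\[
d\cG=\big((1-\eta)z\cG'-\cG\big)\,dt+\sqrt2\,d\xi.
\]

\begin{theorem}[{\cite[Theorem 1.2]{NST}}]\label{FLUCT}
Fix $\ve\in(0,1/6)$ and write $n(t)=\lfloor t/c\rfloor$. Let $c\to0$ and $\sigma\to0$ subject to $\sigma\ge c^{1/(4+2\gamma)-\ve}$. Then, uniformly in $F$,
\[
\big(e^{-cn(t)}\Phi_{n(t)}(z)-z\big)/\sqrt c\to\cG(t,z)
\]
in distribution in the Skorokhod space $D([0,\infty),\cH)$.
\end{theorem}

\subsection{Remarks on the method and its scope}
Three observations account for the simplification. First, on the circle $|z|=e^s$, univalence alone makes the Laurent modes beyond $2\log(1/c)/s$ negligible. On the remaining modes, the linearized evolution followed by differentiation is convolution with a trigonometric polynomial \emph{on the same circle}. So there is no chain of radii.

Second, as long as the derivative of the normalized cluster map is bounded on that circle, the whole increment due to one particle is dominated pointwise by a Cauchy kernel, whose $L^1$-norm is of order at most $c\log(1/c)$. Young's inequality then bounds the variance of the noise by the $L^2$-norms of the polynomials, and bounds the non-linear error by their $L^1$-norms. Both are summed over time by geometric series. So there is one martingale, no higher-order expansion and no multiplier theorem.

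Third, if we divide the cluster map by $z$ before differentiating, then no information is lost, and the bound on the map follows by integration along rays.

The proof gives somewhat more than Theorem \ref{DISK}. The factors $c^{-\ve}$ become powers of $\log(1/c)$, in both hypothesis and conclusion, and the bound on $e^{-cn}\Phi_n(z)-z$ holds for $n$ up to any fixed power of $1/c$. See Proposition \ref{STOP} and \eqref{SHARP}. For $\eta=1$ we have kept the exponents $1/5$ and $1/6$ of \cite{NST}, and we do not claim that they are the best known.

\subsection{Organisation of the paper}
Section \ref{sec:state} introduces the state variable and a stopping time. The evolution equation is derived in Section \ref{sec:evol} and its solution is estimated in Section \ref{sec:est}. Theorems \ref{DISK} and \ref{FLUCT} are proved in Sections \ref{sec:disk} and \ref{sec:fluct}. The classical facts which we use are stated in Appendix \ref{sec:app}.

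\section{State variable and overview of the proof}\label{sec:state}
\subsection{Choice of state variable}
For $f$ analytic in $D_0$ and vanishing at $\infty$, and for $s>0$, write
\[
f(z)=\sum_{k\ge1}\hat f(k)z^{-k},\qquad Df(z)=zf'(z),\qquad\|f\|_s=\sup_{|z|=e^s}|f(z)|.
\]
The maximum principle for $zf(z)$ gives $\|f\|_t\le e^{s-t}\|f\|_s$ for $t\ge s$. Integrating along rays and applying this to $Df$, we get
\begin{equation}\label{RAY}
\|f\|_s\le\int_s^\infty\|Df\|_t\,dt\le\|Df\|_s.
\end{equation}
We work with
\[
\phi_n=e^{-cn}\Phi_n,\qquad u_n(z)=\frac{\phi_n(z)}z-1.
\]
Then $u_n$ vanishes at $\infty$, $u_0=0$ and $\phi_n'-1=u_n+Du_n$. Since $\phi_n$ is univalent and omits the value $0$, the classical coefficient bounds (Appendix \ref{sec:analytic}) give
\begin{equation}\label{AREA}
|\hat u_n(k)|\le2\qquad\text{for all $n$ and $k$}.
\end{equation}

\subsection{The stopping time}
Set
\[
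\ell=\log(1/c),\qquad\rho=\ell^9c^b,\qquad\tau=\min\{\sigma,1\}.
\]
Until the proof of Theorem \ref{DISK}, we assume that $\sigma\ge\rho$ and that $c$ is sufficiently small, depending on $\eta$ and $\Lambda$. In particular, $\sqrt c\le\rho\le\tau\le1$. Constants $C$, and those implied by $O(\cdot)$, depend only on $\eta$ and $\Lambda$ unless we say otherwise.

For $s>0$ define
\[
\mu(s)=\ell^5\sqrt c\,s^{-1-\gamma/2},\qquad\delta(s)=\mu(s)+\ell^4s^{-\gamma}\mu(\tau)^2.
\]
We aim to bound $\|Du_n\|_s$ by $\delta(s)$, whose two terms allow for the noise and for the non-linearity. The choice of $\rho$ ensures that $\ell^4\rho^{-\gamma}\mu(\rho)\le1$. Hence, for $s\in[\rho,1]$,
\begin{equation}\label{SMALL}
\ell^4s^{-\gamma}\mu(\tau)\le1,\qquad
\ell^5\frac{\sqrt c}s\le\delta(s)\le\mu(s)+\mu(\tau)\le2\ell^{-4}.
\end{equation}
Let $S=\{\rho,2\rho,4\rho,\dots\}\cap[\rho,1]$, a set of at most $\ell$ points, and consider the stopping time
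\[
N=\inf\{n\ge0:\|Du_n\|_s>\delta(s)\text{ for some }s\in S\}.
\]
For each $s\in[\rho,1]$ the interval $[s/2,s]$ meets $S$. Also $\delta$ is decreasing, with $\delta(s/2)\le3\delta(s)$. So, using \eqref{RAY},
\begin{equation}\label{TUBE}
\|Du_n\|_s\le3\delta(s),\qquad\|\phi_n'-1\|_s\le6\delta(s)\qquad\text{for $n<N$ and $s\in[\rho,1]$}.
\end{equation}
We will show that, with high probability, these bounds before time $n$ imply that $\|Du_n\|_s\le C\ell^{-1/2}\delta(s)$ for all $s\in S$, so the process does not stop at time $n$.

\section{First-order expansion and linear evolution equation}\label{sec:evol}
The recursion for $\Phi_n$ can be written as
\begin{equation}\label{REC}
u_n(z)=u_{n-1}(e^cz)+\Delta_n(\Theta_n,z),\qquad
\Delta_n(\theta,z)=\frac{\phi_{n-1}(F_\theta(z))-\phi_{n-1}(e^cz)}{e^cz}.
\end{equation}
Note that $\Delta_n(\theta,\cdot)$ vanishes at $\infty$. The function $w\mapsto\phi_{n-1}(wF(z/w))$ extends analytically to $\{|w|<|z|\}$, with value $\phi_{n-1}(e^cz)$ at $w=0$. Its mean value property on the unit circle reads
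\begin{equation}\label{MEAN}
\fint\Delta_n(\theta,z)\,d\theta=0.
\end{equation}
The leading terms of $\Delta_n$ and $h_n$ are expressed by the functions
\begin{equation}\label{SERIES}
\begin{split}
g(z)&=\frac{2c}{z-1}=2c\sum_{k\ge1}z^{-k},\\
\psi_n(\theta)&=\phi_{n-1}'(e^{\sigma+i\theta})-1=-\sum_{k\ge1}(k-1)\hat u_{n-1}(k)e^{-\sigma k}e^{-ik\theta}.
\end{split}
\end{equation}
Since $|e^{s+i\theta}-1|\ge(s+|\theta|)/C$ for $|\theta|\le\pi$, we have
\begin{equation}\label{GL}
\fint|g(e^{s+i\theta})|\,d\theta\le Cc\ell,\qquad s\in[\rho,1].
\end{equation}

\begin{lemma}\label{ONE}
For $1\le n\le N$, $s\in[\rho,1]$, $|z|=e^s$ and all $\theta$,
\begin{gather}
\Delta_n(\theta,z)=g(e^{-i\theta}z)\big(1+O(\delta(s))\big),\label{DEXP}\\
h_n(\theta)=1-\eta\re\psi_n(\theta)+O(\mu(\tau)^2),\qquad\psi_n(\theta)=O(\mu(\tau)).\label{HEXP}
\end{gather}
\end{lemma}
\begin{proof}
Put $\zeta=\log(F_\theta(z)/z)-c$. We have $|z|/(|z|-1)\le2/s$ and $\sqrt c/s\le\delta(s)$, so \eqref{REG} gives
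\[
\zeta=g(e^{-i\theta}z)\big(1+O(\delta(s))\big).
\]
In particular $|\zeta|\le Cc/s\le C\delta(s)$. The path $(e^{c+t\zeta}z)_{t\in[0,1]}$ runs from $e^cz$ to $F_\theta(z)$ with monotone modulus, so it stays in $\{|w|\ge e^s\}$. Integration along it gives
\begin{equation}\label{INTERP}
\Delta_n(\theta,z)=\zeta\int_0^1e^{t\zeta}\phi_{n-1}'(e^{c+t\zeta}z)\,dt.
\end{equation}
By \eqref{TUBE}, the integrand is $1+O(\delta(s))$, which proves \eqref{DEXP}.

Next, $|\psi_n|\le6\delta(\tau)\le12\mu(\tau)$, which is small by \eqref{SMALL}. The density $h_n$ is proportional to
\[
|1+\psi_n|^{-\eta}=1-\eta\re\psi_n+O(\mu(\tau)^2).
\]
Since $\psi_n$ has mean zero, the normalizing constant is $1+O(\mu(\tau)^2)$, which proves \eqref{HEXP}.
\end{proof}

Introduce the martingale differences
\[
B_n(z)=\Delta_n(\Theta_n,z)-\fint\Delta_n(\theta,z)h_n(\theta)\,d\theta,
\]
and define $p(x)$ and $\lambda(x)$, for real $x\ge1$, by
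\begin{equation}\label{PDEF}
p(x)=1-c\lambda(x)=e^{-cx}+c\eta(x-1)e^{-\sigma x}.
\end{equation}

\begin{lemma}\label{EVOL}
There are analytic functions $R_n$ on $D_0$, vanishing at $\infty$, such that
\begin{equation}\label{DUH}
\hat u_n(k)=\sum_{j=1}^np(k)^{n-j}\big(\hat B_j(k)+\hat R_j(k)\big)
\end{equation}
for all $n$ and $k$, and such that, for $1\le n\le N$ and $s\in[\rho,1]$,
\begin{equation}\label{REM}
\|R_n\|_s\le Cc\ell\,\mu(\tau)\big(\mu(\tau)+\delta(s)\big).
\end{equation}
\end{lemma}
\begin{proof}
Define $R_n$ by
\[
\fint\Delta_n(\theta,z)h_n(\theta)\,d\theta=-\eta\fint g(e^{-i\theta}z)\re\psi_n(\theta)\,d\theta+R_n(z).
\]
By \eqref{MEAN}, we may replace $h_n$ by $h_n-1$ on the left. Then Lemma \ref{ONE} and \eqref{GL} give \eqref{REM}. By \eqref{SERIES} and orthogonality, the first term on the right equals
\[
c\eta\sum_{k\ge1}(k-1)e^{-\sigma k}\hat u_{n-1}(k)z^{-k}.
\]
So \eqref{REC} becomes $\hat u_n(k)=p(k)\hat u_{n-1}(k)+\hat B_n(k)+\hat R_n(k)$, whose solution is \eqref{DUH}.
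\end{proof}

\section{Estimation of terms in the truncated decomposition}\label{sec:est}
Fix $s\in[\rho,1]$ and set $K=2\ell/s$, so that $1\le K\le c^{-1/2}$. For $j\ge0$ define
\[
\kappa_j(\alpha)=\sum_{1\le k\le K}kp(k)^je^{ik\alpha},\qquad
(\kappa_j*f)(z)=\fint\kappa_j(\alpha)f(e^{i\alpha}z)\,d\alpha.
\]
This convolution multiplies $\hat f(k)$ by $kp(k)^j$ for $k\le K$ and removes the other modes. Hence, by \eqref{DUH}, for $n\le N$,
\begin{equation}\label{DECOMP}
-Du_n(z)=\cM_n(z)+\sum_{j=1}^n(\kappa_{n-j}*R_j)(z)+\sum_{k>K}k\hat u_n(k)z^{-k},
\end{equation}
where
\[
\cM_n=\sum_{j=1}^n1_{\{j\le N\}}\,\kappa_{n-j}*B_j.
\]
On $|z|=e^s$, by \eqref{AREA}, the last term in \eqref{DECOMP} has modulus at most
\begin{equation}\label{TAIL}
2e^{-sK/2}\sum_{k\ge1}ke^{-sk/2}\le\frac{8c}{s^2}.
\end{equation}
For the other two terms we need bounds on the kernels. All $L^q$-norms are taken with respect to the uniform probability measure on $[0,2\pi)$.

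\begin{lemma}\label{KER}
We have $0\le p(x)<1$ for $1\le x\le c^{-1/2}$. Moreover,
\[
\|\kappa_j\|_{L^\infty}\le K^2,\qquad
c\sum_{j\ge0}\|\kappa_j\|_{L^2}^2\le CK^{2+\gamma},\qquad
c\sum_{j\ge0}\|\kappa_j\|_{L^1}\le C\ell^2s^{-\gamma}.
\]
\end{lemma}
\begin{proof}
Let $1\le x\le c^{-1/2}$. Then $x-\frac12\le(1-e^{-cx})/c\le x$, so
\begin{equation}\label{LAM0}
\tfrac12+(x-1)(1-\eta e^{-\sigma x})\le\lambda(x)\le(1+|\eta|)x.
\end{equation}
As $\eta\le1$ and $c$ is small, this gives $0\le p(x)<1$, and hence the $L^\infty$-bound. We claim that
\begin{equation}\label{LAM}
1/\lambda(x)\le Cx^{\gamma-1},\qquad x|\lambda'(x)|\le C\lambda(x).
\end{equation}
The first inequality is immediate from \eqref{LAM0}. For the second, note that
\[
\lambda'(x)=e^{-cx}-\eta e^{-\sigma x}+\eta\sigma(x-1)e^{-\sigma x}.
\]
Thus $|\lambda'|\le1+2|\eta|$, which suffices for $\eta<1$. For $\eta=1$, we use $\sigma\ge c$, the inequality $ye^{-y}\le1-e^{-y}$ and \eqref{LAM0} to get $0\le x\lambda'(x)\le2x(1-e^{-\sigma x})\le4\lambda(x)$.

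Now Parseval's identity gives
\[
c\sum_{j\ge0}\|\kappa_j\|_{L^2}^2=\sum_{k\le K}\frac{ck^2}{1-p(k)^2}\le\sum_{k\le K}\frac{k^2}{\lambda(k)}\le CK^{2+\gamma}.
\]
For the $L^1$-bound, put $w_j(x)=xp(x)^j$ and $E_x(\alpha)=\sum_{x\le k\le K}e^{ik\alpha}$, so that
\[
\kappa_j=w_j(1)E_1+\int_1^Kw_j'(x)E_x\,dx.
\]
We have $|E_x(\alpha)|\le\min\{K,\pi/|\alpha|\}$ for $|\alpha|\le\pi$, so $\|E_x\|_{L^1}\le C\ell$. On summing the geometric series and its derivative, we find $c\sum_jw_j(1)=1/\lambda(1)\le2$ and, by \eqref{LAM},
\[
c\sum_{j\ge0}|w_j'(x)|\le\frac1{\lambda(x)}+\frac{x|\lambda'(x)|}{\lambda(x)^2}\le Cx^{\gamma-1}.
\]
Hence
\[
c\sum_{j\ge0}\|\kappa_j\|_{L^1}\le C\ell\left(1+\int_1^Kx^{\gamma-1}dx\right)\le C\ell^2s^{-\gamma}.\qedhere
\]
\end{proof}

\begin{lemma}\label{MART}
For each $n\ge1$, with probability at least $1-c^{\ell-1}$, we have
\[
\|\cM_n\|_s\le C\ell^{-1/2}\mu(s).
\]
\end{lemma}
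\begin{proof}
Fix $z$ with $|z|=e^s$ and set
\[
Y_j(\theta)=1_{\{j\le N\}}\fint\kappa_{n-j}(\alpha)\Delta_j(\theta,e^{i\alpha}z)\,d\alpha.
\]
The function $Y_j$ is $\cF_{j-1}$-measurable, and $\cM_n(z)$ is the sum over $j\le n$ of the martingale differences $Z_j=Y_j(\Theta_j)-\E(Y_j(\Theta_j)|\cF_{j-1})$. By \eqref{DEXP} and a change of variable,
\[
|Y_j(\theta)|\le C\fint|\kappa_{n-j}(\theta+\alpha)|\,|g(e^{i\alpha}z)|\,d\alpha.
\]
The right-hand side is a convolution in $\theta$, so Young's inequality and \eqref{GL} give
\[
\|Y_j\|_{L^q}\le Cc\ell\,\|\kappa_{n-j}\|_{L^q},\qquad q=2,\infty.
\]
Also $h_j\le2$ for $j\le N$, by \eqref{HEXP}. Therefore, by Lemma \ref{KER},
\[
|Z_j|\le Cc\ell K^2,\qquad
\sum_{j=1}^n\E(|Z_j|^2|\cF_{j-1})\le2\sum_{j=1}^n\|Y_j\|_{L^2}^2\le Cc\ell^2K^{2+\gamma}.
\]
Since $\sqrt cK\le1$, Lemma \ref{EXP} applies with $v=C\ell\sqrt cK^{1+\gamma/2}$ and $x=\ell^2$, to give
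\[
\PP(|\cM_n(z)|>2\ell^2v)\le4e\,c^\ell.
\]
Now $\cM_n(e^{s+i\alpha})$ is a trigonometric polynomial in $\alpha$ of degree at most $K$. So $\|\cM_n\|_s$ is at most twice its largest modulus at $\lceil2\pi K\rceil$ equally spaced points (Appendix \ref{sec:analytic}). Thus
\[
\PP(\|\cM_n\|_s>4\ell^2v)\le CKc^\ell\le c^{\ell-1}.
\]
Finally, $\ell^2v\le C\ell^{9/2}\sqrt c\,s^{-1-\gamma/2}=C\ell^{-1/2}\mu(s)$.
\end{proof}

\section{Convergence to a disk}\label{sec:disk}
\begin{proposition}\label{STOP}
Let $m\in\N$. For all $c$ sufficiently small, depending only on $\eta$, $\Lambda$ and $m$, and for all $\sigma\ge\rho$, we have $\PP(N\le c^{-m})<c^m$.
\end{proposition}
\begin{proof}
Outside an event of probability at most $\ell c^{-m}c^{\ell-1}<c^m$, the bound of Lemma \ref{MART} holds for all $s\in S$ and all $n\le c^{-m}$. Suppose that it does, and that $N\le c^{-m}$. Take $n=N$ in \eqref{DECOMP}. We bound the middle term using $\|\kappa_j*f\|_s\le\|\kappa_j\|_{L^1}\|f\|_s$, together with \eqref{REM} and Lemma \ref{KER}, and we bound the last term by \eqref{TAIL}. This gives, for every $s\in S$,
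\[
\|Du_N\|_s\le C\ell^{-1/2}\mu(s)+C\ell^3s^{-\gamma}\mu(\tau)^2+C\ell^3s^{-\gamma}\mu(\tau)\delta(s)+\frac{8c}{s^2}.
\]
The first two terms are at most $C\ell^{-1/2}\delta(s)$ by the definition of $\delta$. The last two are at most $C\ell^{-1}\delta(s)$ by \eqref{SMALL}. So, for small $c$, we have $\|Du_N\|_s\le\delta(s)$ for all $s\in S$, contradicting the definition of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DISK}]
Suppose first that $c\le c_0$, where $c_0=c_0(\eta,\ve,\Lambda,m,T)>0$ is chosen so small that Proposition \ref{STOP} applies with $m+2$ in place of $m$, and
\[
\log(1+c^{b-\ve})\ge\rho,\qquad\ell^{15}\le c^{-\ve},\qquad T/c\le c^{-m-2}.
\]
Then $\sigma\ge\rho$, and $N>T/c$ with probability exceeding $1-c^m$. For $n<N$, $s\in[\rho,1]$ and $|z|\ge e^s$, the maximum principle, \eqref{RAY} and \eqref{TUBE} give
\begin{equation}\label{SHARP}
\begin{split}
|e^{-cn}\Phi_n(z)-z|=|zu_n(z)|&\le e^s\|u_n\|_s\le3e\left(\int_s^1\delta(t)\,dt+\delta(1)\right)\\
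&\le C\left(\ell^6\sqrt c\,s^{-\gamma/2}+\ell^{15}c\,\tau^{-2-\gamma}\right).
\end{split}
\end{equation}
Given $|z|\ge1+c^{b-\ve}$, take $s=\min\{\log|z|,1\}$. The claimed estimate follows, because
\[
e^{cn}\le e^T,\qquad\frac1s\le\frac{|z|}{|z|-1},\qquad\tau^{-2-\gamma}\le1+\frac8{(e^\sigma-1)^{2+\gamma}}.
\]
If $c>c_0$, then \eqref{AREA} gives $|zu_n(z)|\le2|z|/(|z|-1)\le4/\sqrt{c_0}$ for all $|z|\ge1+\sqrt c$. So the estimate holds surely, after increasing $C$.
\end{proof}

\section{Fluctuation scaling limit}\label{sec:fluct}
We prove Theorem \ref{FLUCT}, which concerns the process $zu_{n(t)}(z)/\sqrt c$. To obtain uniformity in $F$, we argue along an arbitrary sequence of triples $(c,\sigma,F)$ satisfying the hypotheses. Fix $T<\infty$ and $s\in(0,1]$. Constants may now depend also on $T$ and $s$. Eventually $\rho\le\sigma\le s$, so $\tau=\sigma$ and
\[
\PP(N>T/c)\to1,\qquad\delta(s)\le2\mu(\sigma),\qquad\mu(\sigma)^2\le\ell^{10}c^{1/2+2\ve}.
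\]

\subsection{Convergence of Laurent coefficients}
Apply Cauchy's estimate $|\hat f(k)|\le e^{sk}\fint|f(e^{s+i\alpha})|\,d\alpha$ to the error in \eqref{DEXP}. By \eqref{GL}, for $j\le N$, the $k$th coefficient of $\Delta_j(\theta,\cdot)$ is $2ce^{ik\theta}+O(e^{sk}c\ell\delta(s))$. Using also \eqref{HEXP} and \eqref{REM}, we obtain
\begin{equation}\label{COEF}
\hat B_j(k)=2ce^{ik\Theta_j}+e^{sk}o(c),\qquad\hat R_j(k)=e^{sk}o(c^{3/2}),\qquad h_j=1+o(1),
\end{equation}
where the error bounds are deterministic and uniform in $j\le N$ and $k\ge1$. Set
\[
X_n(k)=\frac1{\sqrt c}\sum_{j=1}^{n\wedge N}\big(\hat B_j(k)+\hat R_j(k)\big).
\]
The remainders contribute $e^{sk}o(1)$ to $X_n(k)$, uniformly in $n\le T/c$.

Fix $d\in\N$. For a uniform angle $\theta$, the variables $\cos k\theta$ and $\sin k\theta$, $1\le k\le d$, are orthogonal, each with second moment $1/2$. So, by \eqref{COEF}, for $j\le N$, the vector $(\hat B_j(k)/\sqrt c)_{k\le d}\in\R^{2d}$ has size $O(\sqrt c)$ and conditional covariance matrix $2c(I+o(1))$. As $T$ is arbitrary, Theorem \ref{FCLT} shows that
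\[
(X_{n(\cdot)}(k))_{k\le d}\to(\sqrt2\,W_k)_{k\le d}
\]
in distribution. Summation by parts in \eqref{DUH} gives, for $n\le N$,
\begin{equation}\label{PARTS}
\frac{\hat u_n(k)}{\sqrt c}=X_n(k)-c\lambda(k)\sum_{j=1}^{n-1}(1-c\lambda(k))^{n-1-j}X_j(k).
\end{equation}
Since $c,\sigma\to0$, we have $\lambda(k)\to\lambda_k$. Thus, whenever $X_{n(\cdot)}(k)$ converges locally uniformly to a continuous path $x$, the right-hand side at $n=n(t)$ converges locally uniformly to
\begin{equation}\label{CONT}
x(t)-\lambda_k\int_0^te^{-\lambda_k(t-r)}x(r)\,dr.
\end{equation}
For $x=\sqrt2\,W_k$, this is the solution $A_k(t)$ of \eqref{OU}. By Skorokhod's representation theorem, it follows that $(\hat u_{n(\cdot)}(k)/\sqrt c)_{k\le d}\to(A_k)_{k\le d}$ in distribution.

\subsection{Convergence in the space of analytic functions}
It remains to control the modes $k>d$. By \eqref{COEF} and Doob's $L^2$-inequality,
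\[
\E\max_{n\le T/c}|X_n(k)|\le Ce^{sk}\qquad\text{for all $k\ge1$}.
\]
Let $n\le N$. If $k\le c^{-1/2}$, then $0\le p(k)<1$, so \eqref{PARTS} gives $|\hat u_n(k)|/\sqrt c\le2\max_{j\le n}|X_j(k)|$. If $k>c^{-1/2}$, then \eqref{AREA} gives $|\hat u_n(k)|/\sqrt c\le2k\le Ce^{sk}$. Hence, for all small $c$,
\[
\E\left(1_{\{N>T/c\}}\max_{n\le T/c}\ \sup_{|z|\ge e^{2s}}\bigg|\sum_{k>d}\frac{\hat u_n(k)}{\sqrt c}z^{1-k}\bigg|\right)\le C\sum_{k>d}e^{-sk},
\]
and the right-hand side tends to $0$ as $d\to\infty$. The tail of the series for $\cG$ satisfies the same bound, because $\E\sup_{t\le T}|A_k(t)|\le C$ by \eqref{CONT}. In particular, $\cG$ is a continuous process in $\cH$. Since $s$ and $T$ were arbitrary, convergence in distribution of the partial sums passes to the full series \cite[Theorem 3.2]{Bil}. This proves Theorem \ref{FLUCT}.\qed

\appendix
\section{Standard estimates}\label{sec:app}
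\subsection{Analytic estimates}\label{sec:analytic}
Suppose that $\phi(z)=z+\sum_{k\ge0}a_kz^{-k}$ is univalent in $D_0$ and omits $0$. The area theorem states that $\sum_{k\ge1}k|a_k|^2\le1$, and Bieberbach's bound on the second coefficient of $1/\phi(1/w)$ gives $|a_0|\le2$. See \cite[Chapter 2]{Dur}.

Bernstein's inequality \cite[Chapter X]{Zyg} states that $\|Q'\|_{L^\infty}\le K\|Q\|_{L^\infty}$ for any trigonometric polynomial $Q$ of degree at most $K$. Given $\lceil2\pi K\rceil$ equally spaced angles, one of them lies within $1/(2K)$ of a maximum point of $|Q|$, and at that angle $|Q|\ge\|Q\|_{L^\infty}/2$.

\subsection{Martingale estimates}
The following is a weak form of Freedman's inequality \cite{Fre}.

\begin{lemma}\label{EXP}
Let $Z_1,\dots,Z_n$ be complex martingale differences. Suppose that $|Z_j|\le v$ for all $j$ and $\sum_j\E(|Z_j|^2|\cF_{j-1})\le v^2$, for some constant $v>0$. Then, for all $x\ge0$,
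\[
\PP(|Z_1+\dots+Z_n|>2xv)\le4e^{1-x}.
\]
\end{lemma}
\begin{proof}
Let $(y_j)$ be one of the four sequences $(\pm\re Z_j/v)$, $(\pm\im Z_j/v)$. Since $e^y\le1+y+y^2$ for $|y|\le1$, the process $\exp\sum_{j\le k}\big(y_j-\E(y_j^2|\cF_{j-1})\big)$ is a supermartingale. So $\E\exp\sum_jy_j\le e$, and $\PP(\sum_jy_j>x)\le e^{1-x}$. Add the four bounds.
\end{proof}

The martingale central limit theorem is needed only for Theorem \ref{FLUCT}. We use the following case of \cite[Chapter 7, Theorem 1.4]{EK}.

\begin{theorem}\label{FCLT}
For each $c$ in a sequence tending to $0$, let $(M_n)_{n\ge0}$ be a martingale in $\R^d$, starting from $0$, whose increments are bounded by a constant which tends to $0$ with $c$. Suppose that, for each $t\ge0$, the sum of the conditional covariance matrices of its first $\lfloor t/c\rfloor$ increments converges in probability to $t\Sigma$, for a fixed matrix $\Sigma$. Then $(M_{\lfloor t/c\rfloor})_{t\ge0}$ converges in distribution in $D([0,\infty),\R^d)$ to a Brownian motion with covariance matrix $\Sigma$.
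\end{theorem}

\end{document}
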